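\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{rems*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\Db}{\overline{\mathbb D}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\epsilon}
\newcommand{\Sac}{\Sigma_{ac}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Index}{\operatorname{index}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[FRACTIONAL QUANTUM NUMBERS ON GOOD ORBIFOLDS]
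{FRACTIONAL QUANTUM NUMBERS ON GOOD ORBIFOLDS\\
OUTSIDE THE ABSOLUTELY CONTINUOUS SPECTRUM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we show that quantization of the Hall conductance on the
hyperbolic plane requires neither a spectral gap nor a localization
hypothesis. For every ergodic finite range Hamiltonian which is covariant
under a projective action of a cocompact Fuchsian group, and for almost
every Fermi energy outside the absolutely continuous spectrum, the Hall
conductance exists and equals a Fredholm index times the orbifold Euler
characteristic. For periodic Hamiltonians and for independent disorder we
also bound, at every energy, the distance of the regularized conductance
from the quantized values by the typical local density of states. An
explicit example shows that the absolutely continuous spectrum has to be
excluded.
\end{abstract}

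\maketitle

\section*{Introduction}

In this paper, we remove the spectral gap from the quantum Hall theorem of
Marcolli and Mathai, without putting a decay assumption in its place. Let
$\Gamma$ be a cocompact Fuchsian group of genus $\mathfrak g$ with cone
points of orders $\nu_j$, and let
$$
\phi=2\mathfrak g-2+\sum_j(1-1/\nu_j)
$$
be minus its orbifold Euler characteristic. From their twisted higher index
theorem, Marcolli and Mathai \cite[section 6]{MM}, \cite{MM2} deduce the
following. If $E$ lies in a spectral gap of a projectively periodic
Hamiltonian on the Cayley graph of $\Gamma$, then the pairing of the Fermi
projection $P_E$ with the area cocycle $c$ lies in $\phi\Z$. With the
normalization used here, this reads
$$
\sigma_E=2i\,\tr_c(P_E,P_E,P_E)\in\phi\Z .
$$
The torsion free case is due to \cite{CHMM}.

Carey, Hannabuss and Mathai \cite{CHM} extended the torsion free case to
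random Hamiltonians and to gaps in extended states, where the Fermi
projection is assumed to lie in the domain of the cocycle. This follows the
Euclidean theory \cite{BES}, \cite{ASS2}, \cite{AG}, \cite{GKS}, and a
formulation in coarse geometry is given in \cite{LT}. All these results
assume that the kernel of $P_E$ decays at a prescribed rate, or assume a
localization estimate that implies it. The spectral type of the Hamiltonian
does not supply such an estimate.

We will show that on the hyperbolic plane the spectral type is enough. Let
$H_\omega$ be any bounded, ergodic, finite range Hamiltonian on the lattice
$\Gamma$, with any multiplier and any number of orbitals. Replace $P_E$ by
the Fermi function
$$
a=\bigl(1+e^{(H_\omega-E)/\e}\bigr)^{-1}.
$$
In section 1 we define the conductance $\sigma_{E,\e}(\omega)$ of a sample,
whose mean is $2i\tr_c(a,a,a)$. Let $\Sac$ be the essential support of the
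absolutely continuous spectrum, and let $U$ be the unitary which inserts
one quantum of flux at a point. Our main result, Theorem \ref{main}, says
that for almost every $E\notin\Sac$ the commutator $[P_E,U]$ is almost
surely compact, and
$$
\lim_{\e\to0}\sigma_{E,\e}(\omega)=\phi\,\Index(P_EU^*P_E)\in\phi\Z ,
$$
with an index that is almost surely constant. Pure point spectrum with
arbitrarily poor localization is allowed, and so is singular continuous
spectrum. The disorder need not be independent or have a density.

In section 5 we assume that the action on the disorder space has a spectral
gap, as it does in the periodic case and for independent disorder. Writing
$G$ for the resolvent, we prove at \emph{every} energy and for every $\e>0$
that
$$
\dist\bigl(2i\tr_c(a,a,a),\,\phi\Z\bigr)\ \le\
C\sum_{x}\E\min\bigl\{1,\im G(x,x;E+i\e)\bigr\},
$$
where $x$ runs over the orbitals at one lattice point. This contains the
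quantization and the plateaus of \cite{MM}. It also shows that between two
different plateaus the right hand side cannot be uniformly small.

In section 6 we give, for every $\Gamma$, a periodic Hamiltonian whose
conductance can be computed in closed form and lies outside $\phi\Z$ on an
interval of absolutely continuous spectrum. So $\Sac$ cannot be dropped
from the main theorem. Absolutely continuous spectrum also occurs for
disordered hyperbolic lattices \cite{BO}.

Our method has two parts. Section 2 proves an approximate index theorem for
operators that are not projections, with an error that involves only
energies near $E$. It uses a matrix introduced by Manuilov \cite{Man} and
the index of a pair of projections \cite{ASS}. Section 3 shows that the
error tends to zero. There the mass transport principle \cite{BLPS} forces
the spectral measures to decay exponentially along almost every geodesic,
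whatever the spectral type. Averaging over geodesics in order to exploit
exponential growth is an idea from Gou\"ezel's work on Ancona inequalities
\cite{Go}. The conclusion, in section 4, is analogous to the integrality of
the spectral shift function off the absolutely continuous spectrum
\cite{BK}; see also \cite{Pu}. That theory concerns trace class
perturbations, and $UHU^*-H$ is in general not of trace class.

\section{Preliminaries}

\subsection{The lattice}
Let $\D$ be the Poincar\'e disc, with curvature $-1$ and distance $d$, and
put $\rho(x)=d(0,x)$. We conjugate $\Gamma$ so that $0$ has trivial
stabilizer, and set $X=\Gamma\cdot0$. A relatively compact fundamental
domain $\F$ has area $2\pi\phi$. A ball of radius $k$ contains at most
$Ce^k$ points of $X$. The Euclidean distance between $x,y\in\D$ satisfies
\begin{equation}\label{eucl}
|x-y|\le Ce^{-d(0,[x,y])},
\end{equation}
where $[x,y]$ is the geodesic segment. Summing over the lattice points
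according to their distance from $[x,y]$ gives
\begin{equation}\label{linear}
\sum_{\gamma\in\Gamma}|\gamma x-\gamma y|^2\le C\,d(x,y),\qquad x,y\in X .
\end{equation}
The linear growth in \eqref{linear} is what makes a first moment sufficient
in section 5, where the Euclidean theory uses a second moment.

\subsection{Random Hamiltonians}
The set of \emph{sites} is $V=X\times\{1,\dots,N\}$, and $V_0$ is the set
of sites above $0$. We use the same letter for a site and for its position
in $\D$. Functions on $X$ act on $\ell^2(V)$ by multiplication, and $Z$
denotes the function $x\mapsto x$. Inner products are linear in the second
variable. A multiplier $\varpi$ on $\Gamma$ defines the magnetic
translations
$$
T_\gamma\delta_{(\gamma'0,j)}=\bar\varpi(\gamma,\gamma')\,
\delta_{(\gamma\gamma'0,j)} .
$$

Let $\Gamma$ act ergodically on a standard probability space
$(\Omega,\mathbb P)$, preserving the measure. A \emph{Hamiltonian} is a
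uniformly bounded measurable family of self adjoint operators $H=H_\omega$
on $\ell^2(V)$ such that, for some $r>0$,
$$
H_{\gamma\omega}=T_\gamma H_\omega T_\gamma^*,\qquad
H_\omega(x,y)=0\quad\text{if } d(x,y)>r .
$$
It is \emph{periodic} if $\Omega$ is a point. If $F(\omega,x,y)\ge0$ is
invariant under the diagonal action, a change of variables gives the mass
transport principle
\begin{equation}\label{mtp}
\E\sum_{x\in V_0}\sum_{y\in V}F(\omega,x,y)
=\E\sum_{y\in V_0}\sum_{x\in V}F(\omega,x,y).
\end{equation}

Write $z=E+i\e$ with $\e>0$, and $G=G(z)=(H-z)^{-1}$, so that
$\im G=\e GG^*=\e G^*G$. Let $\mu_{xy}$ be the spectral measure of $H$ for
$\delta_x,\delta_y$, and let $P_E=1_{(-\infty,E]}(H)$. Define
$$
\Sac=\Bigl\{E:\ \mathbb P\Bigl(\limsup_{\e\to0}\im G(x,x;E+i\e)>0
\text{ for some }x\in V_0\Bigr)>0\Bigr\}.
$$
By Fatou's theorem, for almost every $(E,\omega)$ each $G(x,x;E+i\e)$ has a
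finite limit, whose imaginary part is $\pi$ times the density of the
absolutely continuous part of $\mu_{xx}$. Thus if $H_\omega$ almost surely
has purely singular spectrum in a Borel set, that set meets $\Sac$ in a
null set.

\subsection{Commutators and pairs of projections}
We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt
norms. If $A$ is normal and $h$ is Lipschitz on its spectrum, then
\cite{Ki}
\begin{equation}\label{lip}
\|[h(A),B]\|_2\le\Lip(h)\,\|[A,B]\|_2 .
\end{equation}
If $\psi$ is a function on $X$ that is Lipschitz for the Euclidean metric,
then comparing matrix entries gives
$\|[B,\psi]\|_2\le\Lip(\psi)\|[B,Z]\|_2$. By \eqref{eucl}, $\|[H,Z]\|_2$ is
bounded uniformly in $\omega$. The basic quantity of this paper is
$$
\Delta(z)=\|[\e G(z),Z]\|_2 .
$$
Call $h\in C^1(\R)$ \emph{admissible} if $h(\pm\infty)=0$ and
$h'(t)=O(t^{-2})$. Such an $h$ is a Lipschitz function of $(t-i)^{-1}$.
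Since $((H-E)/\e-i)^{-1}=\e G$, we obtain
\begin{equation}\label{adm}
\bigl\|\bigl[h\bigl((H-E)/\e\bigr),\psi\bigr]\bigr\|_2
\le C_h\Lip(\psi)\,\Delta(z).
\end{equation}

We recall some facts from \cite{ASS}. Let $e_1,e_0$ be orthogonal
projections with compact difference. The spectrum of $e_1-e_0$ in $(-1,1)$
is symmetric, with multiplicities. So for every $t\in(0,1)$ their index is
\begin{equation}\label{count}
\Ind(e_1,e_0)=\#\{\text{eigenvalues of }e_1-e_0\text{ above }t\}
-\#\{\text{eigenvalues below }-t\}.
\end{equation}
If $e_1=Ue_0U^*$ with $U$ unitary, then
$\Ind(e_0,e_1)=\Index(e_0U^*e_0)$, the Fredholm index on the range of
$e_0$. If $Y=e_1-e_0$ is Hilbert--Schmidt, then $\Ind(e_1,e_0)=\Tr Y^3$.
From $Y=e_0Y+Ye_0+Y^2$ one then sees that the diagonal blocks of $Y$ are of
trace class, and that
\begin{equation}\label{blocks}
\Ind(e_1,e_0)=\Tr(e_0Ye_0)+\Tr(e_0^\perp Ye_0^\perp).
\end{equation}

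\subsection{The area cocycle and the Hall conductance}
Let $c(x,y,v)$ be the signed area of the geodesic triangle with vertices
$x,y,v$. For a covariant operator $a$ of finite range, the higher trace of
\cite{MM}, averaged over the disorder, is
\begin{equation}\label{trc}
\tr_c(a,a,a)=\E\sum_{x\in V_0}\sum_{y,v\in V}
a(x,y)\,a(y,v)\,a(v,x)\,c(x,y,v).
\end{equation}
The multiplier is contained in the matrix entries.

For $p\in\D\setminus X$, let $U_p(x)$ be the phase of $(x-p)/(1-\bar px)$.
It is the direction at $p$ of the geodesic towards $x$. Let $p,p'$ range
over a compact set $K$. On a fixed annulus around the unit circle, $U_p$ is
smooth and $U_p/U_{p'}$ has a smooth argument. Only finitely many points of
$X$ lie outside this annulus, and they are isolated. Hence, on $X$,
\begin{equation}\label{Up}
U_p=e^{i\varphi}U_{p'}\ \text{ with $\varphi$ real},\qquad
\Lip(U_p)+\Lip(\varphi)\le C_K .
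\end{equation}

For real $h\in C^1(\R)$ put
$$
s_h(\omega,p)=\Tr\bigl(h(H_\omega)-U_ph(H_\omega)U_p^*\bigr)^3 .
$$
By \eqref{lip} and \eqref{Up}, $s_h$ is bounded on $\Omega\times\F$, and it
is continuous in $h$ for the $C^1$ norm on an interval containing the
spectrum. Since $U_{\gamma p}(\gamma x)/U_p(x)$ does not depend on $x$, we
have $s_h(\gamma\omega,\gamma p)=s_h(\omega,p)$. The next statement is
Connes' area formula \cite{Co}, cf.\ \cite{CHMM}. We include the proof to
fix the constant.

\begin{prop}\label{area}
If $h$ is a real polynomial and $a=h(H)$, then
$$
\frac1{2\pi}\,\E\int_\F s_h(\omega,p)\,dp=2i\,\tr_c(a,a,a).
$$
\end{prop}

\begin{proof}
Let $\alpha_{xy}\in(-\pi,\pi]$ be the oriented angle at $p$ from $x$ to
$y$. The entries of $a-U_paU_p^*$ are $a(x,y)(1-e^{-i\alpha_{xy}})$, and
$$
(1-e^{-i\alpha_{xy}})(1-e^{-i\alpha_{yv}})(1-e^{-i\alpha_{vx}})
=2i(\sin\alpha_{xy}+\sin\alpha_{yv}+\sin\alpha_{vx}).
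$$
As a function of $p$, the difference $\alpha_{xy}-\sin\alpha_{xy}$ is
$O(e^{-3\rho(p)})$, hence integrable. It is odd under reflection in the
geodesic through $x$ and $y$, so its integral is zero. The sum of the three
angles is $2\pi$ times the winding number of the triangle about $p$.
Therefore the displayed product has integral $4\pi i\,c(x,y,v)$ over $\D$.
Finally, covariance turns $\E\int_\F\sum_{x\in V}$ into
$\E\int_\D\sum_{x\in V_0}$.
\end{proof}

By this proposition, $\tr_c(h(H),h(H),h(H))$ extends continuously to
$h\in C^1$. Suppose that $H$ is periodic and $h$ is holomorphic near the
spectrum. Then $h(H)$ is a limit of polynomials in the rapid decay algebra,
and the series \eqref{trc} converges absolutely to the extended value, cf.\
\cite{Ji}, \cite[section 5]{MM}.

\begin{defn*}
Let $f(t)=(1+e^t)^{-1}$ and $a=f((H-E)/\e)$. Put
$s_{E,\e}(\omega,p)=\Tr(a-U_paU_p^*)^3$. The \emph{regularized Hall
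conductance} of the sample $\omega$ is
$$
\sigma_{E,\e}(\omega)=\frac1{2\pi}\int_\F s_{E,\e}(\omega,p)\,dp .
$$
The \emph{Hall conductance} $\sigma_E$ is its limit as $\e\to0$, when this
exists.
\end{defn*}

Thus $\E\,\sigma_{E,\e}=2i\tr_c(a,a,a)$, and this is continuous in
$(E,\e)$. If $E$ lies in a spectral gap, it tends to
$2i\tr_c(P_E,P_E,P_E)$.

\section{An approximate index theorem}

In this section, we show that $s_{E,\e}(\omega,p)$ is an integer
independent of $p$, up to an error $O(\Delta(z)^2)$. The point is that the
error does not involve $\|[a,Z]\|_2$, which need not stay bounded as
$\e\to0$.

\subsection{Almost idempotents}
Let $0\le a,b\le1$ be operators such that $D=a-b$ is Hilbert--Schmidt. Put
$$
w=a-a^2,\quad w'=b-b^2,\quad g=w^{1/2},\quad g'=w'^{1/2},\qquad
\lambda=\|gD\|_2+\|g-g'\|_2 .
$$
Since $\|D\|\le1$ and $w-w'=g(g-g')+(g-g')g'$, we have
\begin{equation}\label{small}
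\|g'D\|_2\le\lambda,\qquad\|w-w'\|_2\le\lambda,\qquad
|\Tr((w-w')D)|\le2\lambda^2 .
\end{equation}

\begin{lemma}\label{core}
There are orthogonal projections $e_1,e_0$ on two copies of the Hilbert
space, with Hilbert--Schmidt difference, such that
$$
\|e_1-e_0-\diag(D,0)\|_2\le C\lambda,\qquad
|\Tr D^3-\Ind(e_1,e_0)|\le C\lambda^2 .
$$
Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume $\lambda<\infty$. Following \cite{Man}, set
$\tilde D=\diag(D,0)$ and
$$
e_0=\begin{pmatrix}1-a&g\\g&a\end{pmatrix},\qquad
e=e_0+\tilde D=\begin{pmatrix}1-b&g\\g&a\end{pmatrix}.
$$
Then $e_0$ is a projection, the spectrum of $e$ lies in $[-1,2]$, and
$$
e^2-e=\begin{pmatrix}w-w'&Dg\\gD&0\end{pmatrix},\qquad
\|e^2-e\|_2\le2\lambda .
$$
Let $e_1=1_{[1/2,\infty)}(e)$. On $[-1,2]$, the function
$1_{[1/2,\infty)}(t)$ differs from $t$ by $O(|t^2-t|)$, and from
$3t^2-2t^3$ by $O((t^2-t)^2)$. This gives the first estimate, and also
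$$
\|e_1-(3e^2-2e^3)\|_1\le C\lambda^2 .
$$

Expand $3e^2-2e^3-e_0$ in powers of $\tilde D$. The linear term is
$e_0\tilde De_0^\perp+e_0^\perp\tilde De_0$, which has no diagonal blocks.
The other terms are of trace class, and their total trace is
$$
3\Tr D^2-6\Tr((1-a)D^2)-2\Tr D^3=\Tr D^3+3\Tr((a+b-1)D^2).
$$
The anticommutator of $a+b-1$ and $D$ is $-2(w-w')$. So the last term is
$-3\Tr((w-w')D)$, and the second estimate follows from \eqref{blocks} and
\eqref{small}.
\end{proof}

\begin{lemma}\label{vary}
Let $\varphi$ be bounded and self adjoint, and commute with a unitary $U$.
Suppose that $[a,U]$, $[g,U]$, $[a,\varphi]$ and $[g,\varphi]$ are
Hilbert--Schmidt. Take $b=U_taU_t^*$ with $U_t=e^{it\varphi}U$, and let
$D_t$, $\lambda_t$ be defined as above. Then
$$
\Bigl|\frac d{dt}\Tr D_t^3\Bigr|\le12\,\lambda_t\,\|[g,\varphi]\|_2 .
$$
\end{lemma}

\begin{proof}
The path $D=D_t$ is differentiable in the Hilbert--Schmidt norm, with
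derivative $-i[\varphi,b]$. So the derivative of $\Tr D^3$ is
$-3i\Tr(\varphi[b,D^2])$. Now
$$
[b,D^2]=[b,a^2]-[b^2,a]=[w',a]-[b,w]=[w'-w,D].
$$
Hence the derivative is $3i\Tr([\varphi,w]D)-3i\Tr([\varphi,w']D)$. Write
$[\varphi,w]=[\varphi,g]g+g[\varphi,g]$. This bounds the first trace by
$2\|[\varphi,g]\|_2\|gD\|_2$. The second is bounded in the same way, using
\eqref{small} and $[\varphi,g']=U_t[\varphi,g]U_t^*$.
\end{proof}

\subsection{Application to the Fermi function}

\begin{thm}\label{approx}
Let $K\subset\D$ be compact. There is a constant $C_K$, depending only on
$K$ and $\Gamma$, such that for all $\omega$, $z$ and
$p,p'\in K\setminus X$,
$$
\dist(s_{E,\e}(\omega,p),\Z)\le C_K\Delta(z)^2,\qquad
|s_{E,\e}(\omega,p)-s_{E,\e}(\omega,p')|\le C_K\Delta(z)^2 .
$$
\end{thm}

\begin{proof}
The function $(f-f^2)^{1/2}=1/(2\cosh(t/2))$ is admissible, and so is its
product with $f$. By \eqref{adm} and the identity
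$g[a,\psi]=[ga,\psi]-[g,\psi]a$, every Lipschitz function $\psi$ satisfies
$$
\|[g,\psi]\|_2+\|g[a,\psi]\|_2\le C\Lip(\psi)\Delta(z).
$$
Let $U$ be a Lipschitz function of modulus one, and $b=UaU^*$. Then
$D=[a,U]U^*$ and $g-g'=[g,U]U^*$, so
\begin{equation}\label{lambda}
\lambda\le C\Lip(U)\Delta(z).
\end{equation}
Now apply Lemmas \ref{core} and \ref{vary}, using \eqref{Up}.
\end{proof}

\section{The Green function along generic geodesics}

In this section, we prove that $\Delta(E+i\e)\to0$ almost surely, for
almost every $E\notin\Sac$. Constants may now depend on $H$.

\subsection{Spectral measures decay on average}
Let $\|\mu_{xy}\|$ denote the total variation.

\begin{lemma}\label{temp}
For all $k\ge0$,
$$
\E\sum_{x\in V_0}\ \sum_{y:\,d(x,y)\le k}\|\mu_{xy}\|\le C(1+k)e^{k/2}.
$$
\end{lemma}

\begin{proof}
Let $A_k$ be the matrix on $V$ with entry $1$ if $d(x,y)\le k$, and $0$
otherwise. In the upper half plane, with coordinate $t+iv$, the ball of
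radius $k$ about $i$ lies in $\{e^{-k}\le v\le e^k,\ t^2\le2v\cosh k\}$. So
the hyperbolic integral of $v^{1/2}$ over it is at most $Cke^{k/2}$. The
Schur test with the weight $v^{1/2}$ therefore gives
$\|A_k\|\le C(1+k)e^{k/2}$.

We have $|(\im G)(x,y)|\le\e\sum_v|G(x,v)||G(y,v)|$. Use \eqref{mtp} to
move the root from $x$ to $v$:
\begin{align*}
\E\sum_{x\in V_0}\sum_yA_k(x,y)|(\im G)(x,y)|
&\le\e\,\E\sum_{v\in V_0}\sum_{x,y}A_k(x,y)|G(x,v)||G(y,v)|\\
&\le\|A_k\|\,\E\sum_{v\in V_0}\im G(v,v).
\end{align*}
The integral of the right hand side over $E$ is $\pi N\|A_k\|$. As
$\e\to0$, the measure $\pi^{-1}(\im G)(x,y)\,dE$ tends weakly to
$\mu_{xy}$. Lower semicontinuity of the total variation and Fatou's lemma
finish the proof.
\end{proof}

Put
$$
G^\sharp(x,y)=\sup_{\e>0}\max\{|G(x,y;E+i\e)|,\,|G(y,x;E+i\e)|\}.
$$
The maximal Poisson and conjugate Poisson integrals of a finite measure
satisfy a weak type $(1,1)$ inequality \cite{St}. So the set of $E$ where
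$G^\sharp(x,y)>t$ has measure at most $C\|\mu_{xy}\|/t$. For a bounded
interval $I$ it follows that
\begin{equation}\label{kolm}
\int_IG^\sharp(x,y)^{3/4}\,dE\le C_I\|\mu_{xy}\|^{3/4}.
\end{equation}

By a \emph{pair} we mean two open half planes $(Q,Q')$ at distance $3r$
from each other. We include in each its open arc at infinity. The pairs
form one orbit of $PSL(2,\R)$. Let $B$ and $B'$ be the sets of sites within
distance $r$ of the geodesics $\partial Q$ and $\partial Q'$, and let
$$
S_{Q,Q'}(E,\omega)=\sum_{x\in B,\ y\in B'}G^\sharp(x,y).
$$
Call the pair \emph{good} if $\int_I\E\,S_{Q,Q'}^{3/4}\,dE<\infty$ for all
bounded $I$.

\begin{lemma}\label{good}
Almost every pair is good.
\end{lemma}

\begin{proof}
Let $\kappa(\gamma)$ be the maximum of $(\E\|\mu_{xy}\|)^{3/4}$ over sites
$x$ above $0$ and $y$ above $\gamma0$. By Lemma \ref{temp} and H\"older's
inequality,
\begin{equation}\label{kappa}
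\sum_{\rho(\gamma0)\le k}\kappa(\gamma)\le C(1+k)e^{5k/8}.
\end{equation}
Fix a pair $(Q,Q')$. Mark points $t_i\in\partial Q$ and
$t'_j\in\partial Q'$, for $i,j\in\Z$, at unit spacing from the feet of the
common perpendicular. Then $d_{ij}=d(t_i,t'_j)\ge|i|+|j|-C$. Let $O_i,O'_j$
be the balls of radius $r+1$ about these points.

Let $\beta\in PSL(2,\R)$. By \eqref{kolm}, subadditivity of $t^{3/4}$ and
Jensen's inequality,
$$
\int_I\E\,S_{\beta Q,\beta Q'}^{3/4}\,dE\le
C\sum_{i,j}\ \sum_{\gamma_1,\gamma\in\Gamma}\kappa(\gamma)\,
1_{O_i}(\beta^{-1}\gamma_10)\,1_{O'_j}(\beta^{-1}\gamma_1\gamma0).
$$
Integrate over $\beta$ in a compact set $\mathcal K$. The sets
$\mathcal K^{-1}\gamma_1$ have bounded overlap. So the integral together
with the sum over $\gamma_1$ is at most a constant times the Haar measure
of
$$
\{\beta':\ \beta'0\in O_i,\ \beta'\gamma0\in O'_j\}.
$$
This set is empty unless $\rho(\gamma0)\le d_{ij}+2r+2$. Its measure is at
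most $Ce^{-d_{ij}}$, because once $\beta'0$ is fixed, the second condition
confines the angle of rotation to an interval of that length. By
\eqref{kappa}, the total is at most
$C\sum_{i,j}(1+d_{ij})e^{-3d_{ij}/8}<\infty$.
\end{proof}

\subsection{Transmission between two half planes}

\begin{lemma}\label{trans}
Fix $E$, $\omega$ and a pair $(Q,Q')$ with $S=S_{Q,Q'}(E,\omega)<\infty$.
Let $\chi,\chi'$ be the indicator functions of $Q,Q'$. Then
$\|\e\chi G\chi'\|_2^2\le CS$ for all $\e$, with $C$ independent of the
pair and of $(E,\omega)$. If every $G(x,x;E+i\e)$ has a real limit, then as
$\e\to0$,
$$
\|\e\chi G\chi'\|_2\to0,\qquad
\Bigl\|\int_0^\e\chi\,G(E\pm i\eta)\,\chi'\,d\eta\Bigr\|\to0 .
$$
\end{lemma}

\begin{proof}
For a vector valued function $u(\eta)$, define
$$
\|u\|_{(\e)}^2=\max\Bigl\{\sup_{\eta\le\e}\eta\|u(\eta)\|^2,\
\sup_{\|\xi\|=1}\int_0^\e|\langle\xi,u(\eta)\rangle|^2d\eta\Bigr\}.
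$$
This seminorm is not increased by a fixed contraction, or by a scalar
function of modulus at most one. The kernel $(\eta+\eta')^{-1}$ has norm
$\pi$ on $L^2(0,\infty)$, by Hilbert's inequality. Hence
\begin{equation}\label{hilb}
\|u\|_{(\e)}^2\le\pi\sup_{\eta,\eta'\le\e}
(\eta+\eta')\,|\langle u(\eta),u(\eta')\rangle| .
\end{equation}

We place an absorbing layer along $\partial Q$. Let $\Pi$ be the indicator
of $B\cap Q$, and set
$$
A=\chi H\chi-i\Pi\ \text{ on }\chi\ell^2(V),\qquad
W=\chi H(1-\chi)+i\Pi=\Pi W1_B .
$$
For $\zeta=E+i\eta$ and $x\in B$, let $u_x(\eta)=(A-\zeta)^{-1}W\delta_x$.
Abbreviate $\xi=W\delta_x=\Pi\xi$, $u=u_x(\eta)$ and $u'=u_x(\eta')$. Then
$$
\langle u,\xi\rangle-\langle\xi,u'\rangle
=-2i\langle\Pi u,\Pi u'\rangle-i(\eta+\eta')\langle u,u'\rangle .
$$
Taking $\eta=\eta'$ shows that $\|\Pi u\|\le\|\xi\|$. It follows that
$(\eta+\eta')|\langle u,u'\rangle|\le4\|\xi\|^2$, so $\|u_x\|_{(\e)}\le C$.

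Multiply the identity $\chi(H-\zeta)=(A-\zeta)\chi+W$ on the right by
$G(\zeta)\chi'$. This gives
\begin{equation}\label{factor}
\chi G(\zeta)\chi'=-\sum_{x\in B}u_x(\eta)\,\langle v_x(\eta),\cdot\,\rangle,
\qquad v_x(\eta)=\chi'G(\zeta)^*\delta_x .
\end{equation}
Repeat the construction in $Q'$, with $\bar\zeta$ and the opposite sign of
$i$. Since $B$ does not meet $Q'$, we obtain
$$
v_x(\eta)=-\sum_{y\in B'}\overline{G(x,y;\zeta)}\,u'_y(\eta),
\qquad\|u'_y\|_{(\e)}\le C .
$$
Thus $\|v_x\|_{(\e)}\le C\sum_{y\in B'}G^\sharp(x,y)$, and
$\sum_x\|v_x\|_{(\e)}\le CS$.

On the other hand, with $\zeta'=E+i\eta'$,
$$
\langle G(\zeta)^*\delta_x,G(\zeta')^*\delta_x\rangle
=\frac{G(x,x;\zeta)-\overline{G(x,x;\zeta')}}{i(\eta+\eta')} .
$$
If $G(x,x;\zeta)$ has a real limit, then $\|v_x\|_{(\e)}\to0$ by
\eqref{hilb}. Dominated convergence then gives $\sum_x\|v_x\|_{(\e)}\to0$.

By \eqref{factor} and the Cauchy--Schwarz inequality, both
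$\|\e\chi G\chi'\|_1$ and $\|\int_0^\e\chi G(\zeta)\chi'd\eta\|$ are at
most $C\sum_x\|v_x\|_{(\e)}$. Since $\e\chi G\chi'$ is a contraction, its
squared Hilbert--Schmidt norm is at most its trace norm. For $E-i\eta$,
exchange $Q$ and $Q'$ and take adjoints.
\end{proof}

\subsection{Commutators with functions on the closed disc}

\begin{thm}\label{vanish}
For almost every $E\notin\Sac$, almost surely, as $\e\to0$,
$$
\Delta(E+i\e)\to0\qquad\text{and}\qquad
\|[P_E-a,\psi]\|\to0\quad\text{for all }\psi\in C(\Db).
$$
\end{thm}

\begin{proof}
Consider the triples $(x,y,m)$ with $x,y\in\Db$, where $m\in\overline\F$
lies on $[x,y]$ at distance at least $3r$ from both ends. They form a
compact set. For each triple, the perpendiculars to $[x,y]$ at distance
$3r/2$ from $m$ bound a pair with $x\in Q$ and $y\in Q'$. These inclusions
persist when the triple and the pair are moved slightly, and good pairs are
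dense. So finitely many good pairs $(Q_j,Q'_j)$ serve for all the triples.

Given $x,y\in X$, let $m$ be the point of $[x,y]$ nearest to $0$. Either
$m$ is within $3r$ of an end, or some translate of $(x,y,m)$ is one of our
triples. So \eqref{eucl} gives
\begin{equation}\label{whitney}
|x-y|^2\le Ce^{-2\rho(x)}+Ce^{-2\rho(y)}
+C\sum_{\gamma,j}e^{-2\rho(\gamma0)}\,1_{\gamma Q_j}(x)\,1_{\gamma Q'_j}(y).
\end{equation}
By covariance,
$S_{\gamma Q_j,\gamma Q'_j}(E,\omega)=S_{Q_j,Q'_j}(E,\gamma^{-1}\omega)$.
Since $\sum_\gamma e^{-3\rho(\gamma0)/2}<\infty$, the function
$$
\sum_{\gamma,j}e^{-2\rho(\gamma0)}S_{\gamma Q_j,\gamma Q'_j}(E,\omega)
$$
has a locally integrable power $3/4$, and is finite almost everywhere.

Fix $(E,\omega)$ where it is finite and where every $G(x,x;E+i\e)$ has a
real limit. This holds for almost every $(E,\omega)$ with $E\notin\Sac$. By
\eqref{whitney},
$$
\Delta(z)^2\le C\sum_{x\in V}e^{-2\rho(x)}\,\e\im G(x,x)
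+C\sum_{\gamma,j}e^{-2\rho(\gamma0)}
\|\e\,1_{\gamma Q_j}G\,1_{\gamma Q'_j}\|_2^2 .
$$
Both sums tend to zero by dominated convergence. For the first we use
$\e\im G\le1$, and for the second we use Lemma \ref{trans}.

For the second assertion, note that $E$ is not an eigenvalue, and put
$$
Y_\e=\frac1{2\pi}\int_0^\e\bigl(G(E+i\eta)+G(E-i\eta)\bigr)d\eta
=\frac1\pi\arctan\frac\e{H-E}.
$$
Then $\|Y_\e\|\le1/2$ and $Y_\e\to0$ strongly. Also
$P_E-a+Y_\e=h((H-E)/\e)$, where $h(t)=\frac12-\frac1\pi\arctan t-f(t)$ is
admissible. By \eqref{adm} and the first assertion, it suffices to show
that $\|[Y_\e,\psi]\|\to0$ for real Lipschitz $\psi$. The general case
follows by density.

Let $K,K'\subset\Db$ be disjoint and compact. Each point of $K\times K'$
has a product neighbourhood which either has a factor with finitely many
sites, or lies in some $\gamma Q_j\times\gamma Q'_j$. Partition $K$ and
$K'$ into finitely many cells, so small that each product of cells lies in
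such a neighbourhood. Strong convergence and Lemma \ref{trans} then give
$\|1_KY_\e1_{K'}\|\to0$.

We finish as in Kasparov's lemma \cite{HR}. Given $t>0$, let $\chi_n$ be
the indicator of $\{nt\le\psi<(n+1)t\}$, and let $\psi'=t\sum n\chi_n$. Then
$\|\psi-\psi'\|\le t$ and
$$
[Y_\e,\psi']=t\sum_{n,n'}(n'-n)\chi_nY_\e\chi_{n'} .
$$
The finitely many terms with $|n-n'|\ge2$ tend to zero. The terms with
$|n-n'|=1$ have a sum of norm at most $t$. Hence
$\limsup\|[Y_\e,\psi]\|\le2t$, and $t$ is arbitrary.
\end{proof}

\section{Range of the Hall conductance}

We can now prove the main theorem.

\begin{thm}[Quantum Hall effect outside the absolutely continuous spectrum]
\label{main}
Let $\Gamma$ be a cocompact Fuchsian group with any multiplier, and let
$H_\omega$ be a Hamiltonian as in section 1.2. For almost every
$E\notin\Sac$ there is an integer $n(E)$ such that, almost surely,
\begin{enumerate}
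\item $[P_E,\psi]$ is compact for every $\psi\in C(\Db)$;
\item $\Index(P_EU_p^*P_E)=n(E)$ for every $p\in\D\setminus X$;
\item the Hall conductance exists, and
$$
\sigma_E=\lim_{\e\to0}\sigma_{E,\e}(\omega)=\phi\,n(E)\in\phi\Z .
$$
\end{enumerate}
\end{thm}

\begin{proof}
Fix $(E,\omega)$ as in Theorem \ref{vanish}. For Lipschitz $\psi$, the
operator $[P_E,\psi]$ is a norm limit of the Hilbert--Schmidt operators
$[a,\psi]$. This proves (1), by density.

The restriction of $U_p$ to $X$ extends to a continuous function on $\Db$.
So $a-U_paU_p^*$ tends in norm to the compact operator
$D_0=P_E-U_pP_EU_p^*$. Let $e_1,e_0$ be the projections of Lemma
\ref{core} for $b=U_paU_p^*$. By \eqref{lambda} we have $\lambda\to0$.
Hence $e_1-e_0\to\diag(D_0,0)$ in norm, and
$s_{E,\e}(\omega,p)-\Ind(e_1,e_0)\to0$.

Choose $t\in(0,1)$ such that $\pm t$ are not eigenvalues of $D_0$. Then
\eqref{count} shows that $\Ind(e_1,e_0)=\Ind(P_E,U_pP_EU_p^*)$ for small
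$\e$. Therefore
$$
s_{E,\e}(\omega,p)\longrightarrow\Index(P_EU_p^*P_E).
$$
By Theorem \ref{approx}, the limit is independent of $p$, and the
convergence is uniform on $\F\setminus X$. The identity
$s_{E,\e}(\gamma\omega,\gamma p)=s_{E,\e}(\omega,p)$ now shows that the
limit is a $\Gamma$-invariant function of $\omega$. By ergodicity it is
almost surely constant, which is (2). Integrating over $\F$, whose area is
$2\pi\phi$, gives (3).
\end{proof}

\begin{cor}
If $H_\omega$ almost surely has no absolutely continuous spectrum in an
interval $I$, then $\sigma_E\in\phi\Z$ for almost every $E\in I$.
\end{cor}

\section{The Hall conductance, transport and plateaus}

In this section, we prove an estimate that holds at every energy. Define
$$
\Lambda(z)=\e^2\,\E\sum_{x\in V_0}\sum_{y\in V}d(x,y)|G(x,y)|^2,\qquad
\Theta(z)=\sum_{x\in V_0}\E\min\{1,\im G(x,x)\}.
$$
The first quantity measures ballistic transport at energy $E$ and times of
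order $1/\e$. The second is a truncated local density of states, which is
insensitive to rare resonances.

\begin{prop}\label{rank}
$\Lambda(z)\le C\,\Theta(z)$, where $C$ depends only on $r$ and
$\sup_\omega\|H_\omega\|$.
\end{prop}

\begin{proof}
By Crofton's formula, the space of half planes has an invariant measure
$dQ$ for which those containing exactly one of $x,y$ have measure $d(x,y)$.
Those whose boundary passes within $r$ of a given point have a finite
measure $c_r$.

Consider the von Neumann algebra of bounded measurable families
$Y_{\omega,Q}$ with $Y_{\gamma\omega,\gamma Q}=T_\gamma Y_{\omega,Q}T_\gamma^*$.
The change of variables behind \eqref{mtp} shows that
$$
\tau(Y)=\int\E\sum_{x\in V_0}Y_{\omega,Q}(x,x)\,dQ
$$
is a faithful normal semifinite trace. In this proof the Schatten norms
refer to $\tau$.

Let $\chi=1_Q$ and $Y=[\e G,\chi]$. Then $\|Y\|\le1$ and
$\|Y\|_2^2=\Lambda(z)$. Moreover $Y=-AJA$, where $A=\sqrt\e\,G$ and
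$J=[H,\chi]=1_BJ1_B$, with $B$ the set of sites within $r$ of $\partial Q$.
Write $1_B=\Pi_0+\Pi_1$, where $\Pi_1$ selects the sites with
$\im G(x,x)>1$. Let $q,q'$ be the range projections of $A\Pi_1$ and
$A^*\Pi_1$. Each has trace at most $\tau(\Pi_1)$, and
$$
q^\perp Yq'^\perp=-q^\perp A\Pi_0J\Pi_0Aq'^\perp .
$$
Since $\|A\Pi_0\|_2^2=\|\Pi_0A\|_2^2=\tau(\Pi_0(\im G)\Pi_0)$, we obtain
\begin{align*}
\Lambda(z)&=\|qY\|_2^2+\|q^\perp Yq'\|_2^2+\|q^\perp Yq'^\perp\|_2^2\\
&\le2\tau(\Pi_1)+\|q^\perp Yq'^\perp\|_1\\
&\le2\tau(\Pi_1)+\|J\|\,\tau(\Pi_0(\im G)\Pi_0)
\ \le\ c_r(2+\|J\|)\,\Theta(z).
\end{align*}
Finally, $\|J\|\le\sup_\omega\|H_\omega\|$.
\end{proof}

The action on $\Omega$ has a \emph{spectral gap} if there are a finite set
$\Gamma_0\subset\Gamma$ and $\kappa>0$ such that
$$
\sum_{\gamma\in\Gamma_0}\E|F\circ\gamma-F|^2\ge\kappa\,\E|F-\E F|^2
\qquad\text{for all }F\in L^2(\Omega).
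$$
This is a condition on the disorder, and not on the spectrum of $H$. It
holds trivially in the periodic case. It holds for independent, identically
distributed disorder because $\Gamma$ is not amenable.

\begin{thm}[Distance from the quantized values]\label{ineq}
Suppose that the action on $\Omega$ has a spectral gap. There is a constant
$C_0$, depending only on $\Gamma$ and the action, such that for every
Hamiltonian and every $z=E+i\e$ there is an integer $n$ with
$$
\E\,|\sigma_{E,\e}-\phi n|\le C_0\Lambda(z)\le C\,\Theta(z).
$$
\end{thm}

\begin{proof}
By covariance and \eqref{linear},
$$
\E\,\Delta(z)^2=\e^2\,\E\sum_{x\in V_0}\sum_y|G(x,y)|^2
\sum_\gamma|\gamma x-\gamma y|^2\le C\Lambda(z).
$$
Fix $p_0\in\F\setminus X$, and let $F(\omega)=s_{E,\e}(\omega,p_0)$. Then
$F(\gamma\omega)=s_{E,\e}(\omega,\gamma^{-1}p_0)$. By Theorem
\ref{approx}, each of
$$
\E\,|\sigma_{E,\e}-\phi F|,\qquad\E\dist(F,\Z),\qquad
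\sum_{\gamma\in\Gamma_0}\E|F\circ\gamma-F|
$$
is at most $C\Lambda(z)$.

Apply the spectral gap inequality to the indicator functions of the sets
$\{F>t\}$, and integrate over $t$. If $m$ is a median of $F$, this gives
$$
\frac\kappa2\,\E|F-m|\le\sum_{\gamma\in\Gamma_0}\E|F\circ\gamma-F|
\le C\Lambda(z).
$$
Hence $\dist(m,\Z)\le C\Lambda(z)$. Take $n$ to be an integer nearest to
$m$. The second inequality is Proposition \ref{rank}.
\end{proof}

\begin{cor}[Plateaus]\label{plateau}
Suppose that the action on $\Omega$ has a spectral gap.
\begin{enumerate}
\item If $\Lambda(E+i\e)\to0$, then $\sigma_{E,\e}$ converges in
$L^1(\Omega)$ to a constant $\sigma_E\in\phi\Z$. This is the case for every
$E\notin\Sac$.
\item Let $E_1<E_2$ be two such energies, with
$\sigma_{E_1}\ne\sigma_{E_2}$. Then for every small $\e$ there is
$E\in(E_1,E_2)$ with $C\,\Theta(E+i\e)\ge C_0\Lambda(E+i\e)\ge\phi/2$.
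\end{enumerate}
\end{cor}

\begin{proof}
The function $\e\mapsto\E\,\sigma_{E,\e}$ is continuous, and its distance
from $\phi\Z$ tends to zero. So it converges to a point of $\phi\Z$, and
the integer in Theorem \ref{ineq} is eventually constant. If
$E\notin\Sac$, then $\Theta\to0$ by bounded convergence. For (2), the
continuous function $E\mapsto\E\,\sigma_{E,\e}$ takes a value in
$\phi(\Z+\frac12)$ between $E_1$ and $E_2$.
\end{proof}

\begin{rems*}
By part (2), $\sigma_E$ is constant on any interval where $\Lambda$ or
$\Theta$ tends to zero uniformly. This includes spectral gaps, and so
recovers the theorem of \cite{MM}. It also includes intervals where
$\sum_y\E|G(x,y)|^s$ is uniformly bounded for some $s\in(0,1)$, since there
$\Theta=O(\e^{s/2})$. Part (2) is a hyperbolic counterpart of the
delocalization theorem of \cite{GKS}. We do not prove that $\sigma_E$ is
constant on an interval under the sole assumption that the spectrum there
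is singular. Nor do we prove that $\sigma_E$ exists in general on $\Sac$.
\end{rems*}

\section{A Hamiltonian whose conductance is not quantized}

Choose a torsion free subgroup of finite index in $\Gamma$, and a pair of
pants with geodesic boundary in the corresponding surface. Its fundamental
group $\Gamma_1\subset\Gamma$ is free of rank two. A theta graph spine of
the pants lifts to a trivalent tree $\mathcal T\subset\D$, on which
$\Gamma_1$ acts freely, with two orbits of vertices and six orbits of half
edges. Take the trivial multiplier, and let
$$
V=\Gamma\times_{\Gamma_1}\{\text{half edges of }\mathcal T\}
\cong\Gamma\times\{1,\dots,6\}.
$$
On each copy of $\mathcal T$, let $L$ exchange the two halves of every
edge, and let $R$ rotate the three half edges at every vertex
counterclockwise. Then $H=L+i(R-R^*)$ is a periodic Hamiltonian of finite
range.

\begin{thm}\label{example}
For $E$ near $0$, the Hall conductance of $H$ exists and equals
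$$
\sigma_E=\frac{16\,(\im u)^3}{|u(3-u^2)|^2},
$$
where $u=u(E)$ is a nonconstant analytic function with $u(0)=i$. One has
$\sigma_0=1$, and $\sigma_E\notin\phi\Z$ for all small $E\ne0$.
\end{thm}

\begin{proof}
We first compute the resolvent. Label the half edges at a vertex $1,2,3$
counterclockwise. Let $\chi_j$ be the indicator of the half edge $j$
together with the whole branch beyond it. Let $m(z)$ be the diagonal
resolvent entry, at the other half of that edge, of $H$ restricted to the
branch. Put $u=z+m$ and $h=i(R-R^*)$. On the three half edges, the Schur
complement formula gives
\begin{equation}\label{green}
(G_{jk})=(h-u)^{-1}=\frac{(u^2-1)+(iu-1)R-(iu+1)R^2}{u(3-u^2)} .
\end{equation}
For $\im z>0$, the number $m$ is a fixed point of
$$
m\mapsto\bigl((h-z-m\diag(0,1,1))^{-1}\bigr)_{11}.
$$
This is a bounded holomorphic self map of the upper half plane, so it has
only one fixed point there. The fixed point equation is equivalent to
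$$
\frac{u^2-1}{u(3-u^2)}-\frac m{1-m^2}=0 .
$$
It holds at $(z,m)=(0,i)$, where the derivative of the left side in $m$ is
$-1/4$. So $m$, $u$ and $G_{jk}$ continue analytically across $z=0$. The
function $u$ is not constant, since $m=i-z$ is not a solution. In
particular, no small $E$ is an eigenvalue.

Next we replace the area cocycle by a combinatorial one. From the midpoint
of each half edge $x$, draw an arc on either side to the boundary of the
lifted pants. Choose these arcs disjoint and equivariant, and continue them
along the outward perpendiculars to ideal points $\xi_x^\pm$. Let
$\beta(x,y)$ be the signed area of the quadrilateral with vertices
$x,y,\xi^\pm_y,\xi^\pm_x$, averaged over the signs. Then $\beta$ is
invariant, antisymmetric and bounded by $2\pi$. Averaging over independent
signs, we get
$$
c(x,y,v)=\pi\,o(x,y,v)+\beta(x,y)+\beta(y,v)+\beta(v,x).
$$
Here $o=\pm1$ is the orientation if $x,y,v$ lie in the three different sets
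$\chi_j$ at some vertex. Otherwise two of them coincide or one lies between
the others, and $o=0$.

Let $w=a-a^2$. The terms in $\beta$ contribute to \eqref{trc} the sum of
$3\beta(x,y)a(x,y)a^2(y,x)$ over orbits of pairs. By antisymmetry we may
replace $a^2$ by $-w$. The contribution is then at most
$C(\sum_{x\in V_0}\|w\delta_x\|^2)^{1/2}$, which tends to zero because $E$
is not an eigenvalue. There are two orbits of vertices and six orderings of
the branches, so
\begin{align*}
\sigma_{E,\e}&=-24\pi\im\Tr(\chi_1a\chi_2a\chi_3a)+o(1)\\
&=24\pi\im\Tr(\chi_1a\chi_2w)+o(1).
\end{align*}
In the second line we substituted $\chi_3=1-\chi_1-\chi_2$, and used that
$\Tr(\chi_1a\chi_2a\chi_ja)$ for $j=1,2$ and $\Tr(\chi_1a\chi_2a)$ are real.

The operator $\chi_1G(z)\chi_2$ has rank one. Computing the inner products
on the two branches by the resolvent identity gives
$$
K(z,z'):=\Tr(\chi_1G(z)\chi_2G(z'))
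=G_{12}(z)\,G_{21}(z')\Bigl(\frac{u(z)-u(z')}{z-z'}\Bigr)^2 .
$$
Put $t_n=(2n+1)\pi$ and $z_n=E+i\e t_n$ for $n\in\Z$. From
$f(t)=\frac12-\sum_n(t-it_n)^{-1}$, summed symmetrically, and $f-f^2=-f'$,
we obtain
$$
\Tr(\chi_1a\chi_2w)=\e^3\sum_{n,n'}\partial_{z'}K(z_n,z_{n'}).
$$

Write $y=\e t_n$ and $y'=\e t_{n'}$. If $y,y'$ have the same sign, or
$|y|+|y'|\ge1$, then $|\partial_{z'}K|\le C(1+y^2)^{-1}(1+y'^2)^{-1}$. Such
terms contribute $O(\e)$ in total. The remaining terms are dominated by
$C(|t_n|+|t_{n'}|)^{-3}$. Multiplied by $(|t_n|+|t_{n'}|)^3$, they tend to
$$
-8i(\im u)^2|G_{12}|^2\ \text{ if }t_n>0,\qquad
8i(\im u)^2|G_{21}|^2\ \text{ if }t_n<0,
$$
with boundary values taken at $E+i0$. In each case
$$
\sum(|t_n|+|t_{n'}|)^{-3}=\sum_{k\ge1}k(2\pi k)^{-3}=\frac1{48\pi}.
$$
Therefore
$$
\sigma_E=4(\im u)^2\bigl(|G_{21}|^2-|G_{12}|^2\bigr),
$$
and \eqref{green} gives the stated formula.

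The matrix $1+2i(\im u)(h-u)^{-1}$ is unitary, so
$4(\im u)^2|G_{21}|^2\le1$. The entry $G_{12}$ vanishes only if $u=i$.
Hence $\sigma_E<1$ for small $E\ne0$, while $\sigma_E\to\sigma_0=1$ as
$E\to0$. Since $\phi\Z$ is discrete, it does not contain $\sigma_E$ for
small $E\ne0$.
\end{proof}

\end{document}
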